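\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ld}{\Lambda}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\les}{\lesssim}
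\newcommand{\ges}{\gtrsim}
\newcommand{\nm}{n_{\max}}

\begin{document}

\title[GWP of periodic dispersion-generalized BO]
{Global well-posedness of the periodic dispersion-generalized Benjamin--Ono equations in negative Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equations $\dt u+D^\al\dx u+u\dx u=0$, $1<\al<2$, on the circle. They lie between the Benjamin--Ono and Korteweg--de Vries equations. We prove global well-posedness in $H^s(\T)$ for $\frac23(1-\al)<s\le\frac12$. In particular, the whole family is globally well-posed in $L^2(\T)$, which was known for $\al>\frac32$, and also below $L^2(\T)$. Three changes of unknown reduce the equation to a resonant cubic one with a smoothing remainder. We treat the reduced equation by a gauge transform depending on the initial data and by the $I$-method on the undilated circle, adapting the approach of Brun, Li, Liu, and Zine to the cubic fractional Schr\"odinger equation.
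\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dispersion-generalized Benjamin--Ono equations}
We study the following Cauchy problem on $\T=\R/(2\pi\Z)$:
\begin{equation}\label{BO}
\begin{cases}
\dt u+D^\al\dx u+u\dx u=0\\
u|_{t=0}=u_0,
\end{cases}
\qquad (t,x)\in\R\times\T .
\end{equation}
The unknown $u$ is real-valued, and $D^\al$ has symbol $|n|^\al$. The cases $\al=1$ and $\al=2$ are the Benjamin--Ono equation (BO) and the Korteweg--de Vries equation (KdV), the basic models for long waves in deep stratified fluids and in shallow water. Both are completely integrable. Our subject is the range $1<\al<2$, where no integrable structure is known.

Smooth solutions conserve the mean, the $L^2$-norm, and an energy at the level of $H^{\al/2}$. On the line, the dilation $u(t,x)\mapsto r^\al u(r^{\al+1}t,rx)$ preserves the equation and the $\dot H^{1/2-\al}$-norm. Thus $L^2$ is subcritical, and one expects a global flow there. The main obstruction is the derivative in the nonlinearity, which falls on the high frequency in a low-high interaction.

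At the two endpoints the periodic problem is well understood. For KdV, Bourgain \cite{Bo} proved global well-posedness in $L^2(\T)$. This was extended to $s\ge-\frac12$, locally by Kenig-Ponce-Vega \cite{KPV} and globally by Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT}. Integrable methods reach $s\ge-1$; see \cite{KT,KV}. For BO, Molinet \cite{Mo} proved global well-posedness in $L^2(\T)$ by means of Tao's gauge transform \cite{Tao1}, and G\'erard-Kappeler-Topalov \cite{GKT} reached $s>-\frac12$ using integrability.

Now let $1<\al<2$. On the line, a direct iteration in $H^s$ is ruled out by \cite{MST}. Herr-Ionescu-Kenig-Koch \cite{HIKK} nevertheless proved global well-posedness in $L^2(\R)$, and Ai-Liu \cite{AL} obtained local well-posedness in negative Sobolev spaces. Less is known on the circle, where there is no local smoothing. Molinet-Vento \cite{MV} proved local well-posedness for $s\ge1-\frac\al2$ and global well-posedness in the energy space. Schippa \cite{Sch1} proved local well-posedness for $s>\frac32-\al$ when $\al\le\frac32$, and global well-posedness in $L^2(\T)$ when $\al>\frac32$. As far as we know, well-posedness in $L^2(\T)$ has remained open for $1<\al\le\frac32$, as has global well-posedness below $L^2(\T)$ for every $1<\al<2$. We settle both questions.

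\subsection{Main results}
Smooth data give rise to global smooth solutions, which depend continuously on the data in $C^\infty$; see \cite{MV}. Let $\Psi:u_0\mapsto u$ be this solution map. As in \cite{KT,KV,HKV}, well-posedness means that $\Psi$ extends continuously to rough data. We start with the local statement.

\begin{theorem}[Local well-posedness]\label{TM:LWP}
Let $1<\al<2$ and $\frac23(1-\al)<s\le\frac12$. For each $r>0$ there is $T>0$ such that $\Psi$ has a unique continuous extension
\[
\Psi:\{u_0\in H^s(\T):\|u_0\|_{H^s}<r\}\longrightarrow C([-T,T];H^s(\T)).
\]
\end{theorem}

The model for our proof is the work of Brun-Li-Liu-Zine \cite{BLLZ} on the cubic fractional Schr\"odinger equation. There the resonant cubic term rotates the $n$th Fourier mode at a speed which is unbounded in $n$. They absorb the initial value of this speed into the linear flow, and show by a normal form reduction that the speed changes by a bounded amount. This mechanism goes back to Takaoka-Tsutsumi \cite{TT}; see also \cite{NTT,OTW}.

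Equation \eqref{BO} is quadratic, so we first have to uncover such a structure. We construct changes of unknown $u\mapsto v\mapsto w\mapsto z$ such that
\begin{equation}\label{model}
i\dt\ft z(n)=\big(n|n|^\al+\theta_n(z)\big)\ft z(n)+\ft G(n),
\qquad \theta_n(z)=\sum_k c_{n,k}|\ft z(k)|^2\in\R .
\end{equation}
The first change removes the high-high interactions. It is defined implicitly, since the explicit normal form creates terms that diverge when $s<0$. The second is a gauge transform for the low-high interactions. It is a polynomial relative of the transforms in \cite{Tao1,HIKK,AL}, and the division into these two steps follows Ifrim-Tataru \cite{IT}. The third is a differentiation by parts, as in \cite{TT,BIT}. For $s$ near the lower end of our range, $\theta_n$ has size up to $|n|^{1-\al-2s}$, while $G$ is smoother than $z$ by $\al-1+s$ derivatives. The gain exceeds the loss exactly when $s>\frac23(1-\al)$.

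For $s=0$, the $L^2$ conservation law makes Theorem \ref{TM:LWP} global. Our second result shows that the same is true in the whole range.

\begin{theorem}[Global well-posedness]\label{TM:GWP}
Let $1<\al<2$ and $\frac23(1-\al)<s\le\frac12$. For every $T>0$, the map $\Psi$ has a unique continuous extension $H^s(\T)\to C([-T,T];H^s(\T))$. This extension is bounded on bounded sets.
\end{theorem}

Here we use the $I$-method with correction terms from \cite{CKSTT}. Following \cite{BLLZ}, we do not dilate the circle. Instead, we use norms with a large frequency parameter $M$, an idea from \cite{CHT,OW}, together with the $L^6$ estimate given by decoupling \cite{BD}. Our time step is as short as $M^{-2(\al+1)/3}$. This costs a factor $M$ in the quintic terms, which is recovered through a cancellation in the quartic correction.

\begin{remark}
For $s\ge0$, the solutions in Theorem \ref{TM:GWP} satisfy \eqref{BO} in the sense of distributions and conserve the $L^2$-norm. For $s<0$, the term $u\dx u$ is the distributional limit of the same term for smooth approximating solutions, and it does not depend on the approximation. Uniqueness is asserted only among limits of smooth solutions.
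\end{remark}

\begin{remark}
We do not claim that the exponent $\frac23(1-\al)$ is optimal. The integrable results for $\al=1,2$ go below it.
\end{remark}

\subsection{Organization of the paper}
Section \ref{SEC:2} contains the function spaces and the linear estimates. In Section \ref{SEC:3} we derive \eqref{model}. Theorems \ref{TM:LWP} and \ref{TM:GWP} are proved, in this order, in Section \ref{SEC:4}.

\section{Notations, function spaces, and preliminary estimates}\label{SEC:2}

\subsection{Notations}
If $u$ solves \eqref{BO}, then so do $u(-t,-x)$ and $c+u(t,x-ct)$. We may therefore restrict ourselves to positive times and to functions of mean zero.

Put $\be=\al-1\in(0,1)$. We fix $\s$ with $\frac12\be<\s<\frac23\be$ and set
\[
\g=2\s-\be,\qquad \dl=2\be-3\s,\qquad \eps=\tfrac1{24}\dl,\qquad \s_0=\s-2\eps .
\]
The following relations will be used without comment:
\[
0<\g<\tfrac13,\qquad 0<\dl<\tfrac12,\qquad 2\g=\s-\dl,\qquad \g<\s_0,\qquad 3\s<\al,\qquad 2\s-\al=\g-1 .
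\]
The letter $M$ denotes a sufficiently large power of $2$, and
\[
\tau=M^{-\frac43-\frac23\be},\qquad \lambda=M^{\frac29}.
\]
Implicit constants may depend on $\al$ and $\s$, but not on $M$ unless this is indicated. The letters $K,N,N'$ range over $\{M,2M,4M,\dots\}$. We write $P_{\le N}$ for the projection onto $|n|\le N$, and put $P_M=P_{\le M}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N>M$. We also write $[n]=\max(M,|n|)$. We fix an even function $\varphi\in C_c^\infty((-2,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$.

The $j$-linear operator with symbol $m$ is
\[
\mathcal T_m(f_1,\dots,f_j)=\sum_{n\ne0}e^{inx}\sum_{n_1+\dots+n_j=n}m(n_1,\dots,n_j)\ft f_1(n_1)\cdots\ft f_j(n_j).
\]
In a symbol, $n$ always denotes the output frequency, and $\nm=\max_i|n_i|$. Let
\[
\om(n)=n|n|^\al,\qquad \LL=i\dt-\om(-i\dx),\qquad \Om(n_1,\dots,n_j)=\om(n)-\sum_i\om(n_i).
\]
Then \eqref{BO} reads $\LL u=Q(u,u)$, where $Q$ has symbol $n/2$, and
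\begin{equation}\label{Leib}
\LL\mathcal T_m(f_1,\dots,f_j)=\sum_i\mathcal T_m(f_1,\dots,\LL f_i,\dots,f_j)-\mathcal T_{\Om m}(f_1,\dots,f_j).
\end{equation}
All our changes of unknown have real even symbols, so they preserve real-valued functions. All nonlinearities have real odd symbols.

\subsection{The resonance function}
\begin{lemma}\label{LEM:res}
For real $n_1,n_2,n_3$, not all zero, we have
\[
|\Om(n_1,n_2,n_3)|\ges\nm^{\al-2}|n_1+n_2||n_1+n_3||n_2+n_3| .
\]
In particular, $|\Om(n_1,n_2)|\ges\nm^{\al-2}|n_1n_2n|$.
\end{lemma}

\begin{proof}
Let $a_i=(n-n_i)/2$. Since $\om$ is odd,
\[
2\Om(n_1,n_2,n_3)=\int_{-a_1}^{a_1}\int_{-a_2}^{a_2}\int_{-a_3}^{a_3}\om'''(r_1+r_2+r_3)\,dr_3dr_2dr_1 .
\]
The function $\om'''(r)=(\al+1)\al\be|r|^{\al-2}$ is locally integrable, and it is $\ges\nm^{\al-2}$ on the domain of integration. For the last claim take $n_3=0$.
\end{proof}

\subsection{Function spaces}
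For $a>0$ and a function $f$ on $\T$, define
\[
\|f\|_{B^a}=\|f\|_{B^a_M}=\sup_{N\ge M}N^{-a}\|P_{\le N}f\|_{L^2}.
\]
This is a Besov version of the $H^{-a}_M$-norm in \cite{BLLZ}. It is non-increasing in $M$.

For $f$ on $\R\times\T$, let $\wt f(\nu,n)$ be the space-time Fourier transform, normalized so that $\wt{fg}=\wt f*\wt g$. Let $f^*$ be the function with transform $|\wt f|$. We set
\[
\|f\|_W=\|\wt f\|_{\ell^1_nL^1_\nu},\qquad \|f\|_{\F^r}=\|\wt f\|_{\ell^2_nL^r_\nu},
\]
\[
\|f\|_{(j)}=\lambda^{-j}\inf\big\{\|F\|_{L^{6/j}(\R\times\T)}:F\in W,\ \wt F\ge|\wt f|\big\}\quad(1\le j\le4),
\]
\[
\|f\|_S=\|f\|_{\F^1}+\|f\|_{(1)},\qquad \|f\|_{S^\s}=\sup_{N\ge M}N^{-\s}\|P_{\le N}f\|_S .
\]
Since $6$ is even, $\|f\|_{(1)}=\lambda^{-1}\|f^*\|_{L^6}$. Also $\|f^*\|_{L^\infty_tL^2_x}\le\|f\|_{\F^1}$, where $\T$ carries the normalized measure. Replacing $P_{\le N}$ by $P_N$ in $B^a$ or $S^\s$ gives an equivalent norm.

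From now on $I=[t_0,t_0+\tau]$. For $X=W$, $\F^r$, $(j)$, or $S$, the $X$-norm of a function $f$ on $I\times\T$ is the infimum of the $X$-norms of all extensions of $f(t_0+\tau\,\cdot)$ from $[0,1]$ to $\R$. We only use these norms for smooth functions, for which they are finite.

The norms are monotone functions of $|\wt f|$. Hence \emph{each estimate for a product below also holds for every multilinear operator with a bounded symbol}.

\begin{lemma}\label{LEM:prod}
The following estimates hold on $I$.
\begin{enumerate}
\item[(i)] $\|fg\|_{(i+j)}\le\|f\|_{(i)}\|g\|_{(j)}$ for $i+j\le4$.
\item[(ii)] $\|fg\|_X\le\|f\|_W\|g\|_X$ for $X$ as above, and $\|P_{\le N}f\|_W\les N^{1/2}\|f\|_{\F^1}$.
\item[(iii)] $\|P_{\le N}(fg)\|_S\les N^{1/2}\|f\|_S\|g\|_S$.
\item[(iv)] $\|f\|_{\F^3}\les\|f\|_{\F^1}$ and $\|fg\|_{\F^3}\les M^{1/3}\|f\|_S\|g\|_S$. Moreover,
\[
\|f\|_{\F^3}\les M^{2/3}\|f\|_{(3)},\qquad \|P_{\le N}f\|_{\F^3}\les M^{8/9}N^{1/6}\|f\|_{(4)} .
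\]
\item[(v)] Let $m$ be supported in $\nm\les N$, with $|m|\le\sum_{i<j}\mathbf 1_{n_i+n_j\neq0}|n_i+n_j|^{-1}$. Then for $X=S$ or $\F^3$, and for each $i$,
\[
\|\mathcal T_m(f_1,f_2,f_3)\|_X\les(\log N)\|f_i\|_X\prod_{j\ne i}\|f_j\|_S .
\]
\item[(vi)] Let $2\le j\le4$ and let $I'\subset I$ be an interval. Then
\[
\bigg|\int_{I'}\int_\T f_1\cdots f_{5-j}\,g\,dxdt\bigg|\les\tau M^{1+\eps}\|g\|_{(j)}\prod_i\|f_i\|_S .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the inequalities of H\"older, Young, and Cauchy-Schwarz. For each output frequency $k$ we have
\begin{equation}\label{onefreq}
\|\wt{fg}(\cdot,k)\|_{L^r_\nu}\le\|f\|_{\F^r}\|g\|_{\F^1}.
\end{equation}
This gives the $\F^1$ part of (iii). For the $L^6$ part, note that $f^*g^*\in L^6_tL^{3/2}_x$. Convolve it in $x$ with twice the Fej\'er kernel of degree $2N$, whose $L^2$-norm is $O(N^{1/2})$. For (v), apply \eqref{onefreq} to the pair of factors appearing in the denominator, sum $|k|^{-1}$ over $0<|k|\les N$, and use Young's inequality.

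Multiplication by a fixed smooth time cutoff is bounded in all the norms, by (ii). After such a cutoff, Young's inequality gives $\|f\|_{\F^3}\les\|f\|_{L^2}\les\|f\|_{\F^1}$. Interpolating between $L^2$ and $L^6$, we find an extension with
\begin{equation}\label{Lp}
\|f^*\|_{L^p}\les\lambda^{\frac32-\frac3p}\|f\|_S,\qquad 2\le p\le6 .
\end{equation}
This proves the first three bounds in (iv), with $p=4$ for the second. If $\wt F\ge|\wt f|$, then the inequalities of Hausdorff-Young, Minkowski, and Bernstein give
\[
\|P_{\le N}f\|_{\F^3}\les\|P_{\le N}F\|_{L^{3/2}_tL^2_x}\les N^{1/6}\|F\|_{L^{3/2}},
\]
which is the last bound in (iv).

In (vi), the change of the time variable produces $\tau$. The Fourier transform of the indicator of a subinterval of $[0,1]$ is $O(\langle\nu\rangle^{-1})$, and $\langle\nu\rangle^{-1}$ is the transform of a function in $L^q(\R)$ for all $2\le q<\infty$. Use H\"older's inequality with $\frac{5-j}p+\frac j6+\frac1q=1$, and then \eqref{Lp}. The total power of $\lambda$ is $\frac92+\frac3q$. Since $\lambda^{9/2}=M$, it suffices to take $q$ large.
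\end{proof}

We call a trilinear operator \emph{admissible} if its symbol is real, odd, and satisfies
\begin{equation}\label{adm}
|c(n_1,n_2,n_3)|\les[n]\,[\nm]^{-\al}.
\end{equation}

\begin{lemma}\label{LEM:cub}
Let $\CC$ be admissible and $\|f_i\|_{S^\s}\les1$. Then
\[
\|P_K\CC(f_1,f_2,f_3)\|_{(3)}\les K^{\s+\g}.
\]
If in addition $\|f_i\|_S\le A$ for one index $i$, then the same quantity is $\les AK^\g$.
\end{lemma}

\begin{proof}
By Lemma \ref{LEM:prod}\,(i), the region $[\nm]\sim N\ges K$ contributes at most $KN^{3\s-\al}$ in the first case and $AKN^{2\s-\al}$ in the second. Now sum in $N$.
\end{proof}

\subsection{Strichartz estimates on the circle}
We use the following case of \cite[Theorem 2.2]{BD}. Let $\Xi$ be a $k^{-1}$-separated subset of a fixed compact $C^2$ planar arc with non-vanishing curvature. Then the averaged $L^6$-norm of $\sum_{\xi\in\Xi}a_\xi e^{i\xi\cdot X}$ over a disc of radius at least $k^2$ is $\les_\eta k^\eta\|a\|_{\ell^2}$, for every $\eta>0$. Its application to general dispersion relations is due to \cite{Sch2}.

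\begin{lemma}\label{LEM:lin}
Let $\theta_n$ be real constants with $|\theta_n|\les|n|^\be$. Suppose that on $I$
\[
i\dt\ft z(n)=(\om(n)+\theta_n)\ft z(n)+\ft g(n).
\]
Then
\[
\|P_Nz\|_{\F^1}+N^{-\eps}\|P_Nz\|_S\les\|P_Nz(t_0)\|_{L^2}+\tau\|P_Ng\|_{\F^3}.
\]
\end{lemma}

\begin{proof}
Let $U(t)$ be the multiplier $e^{-it(\om(n)+\theta_n)}$, and let $f$ have frequencies $|n|\sim k$, where $k\ge1$ is a power of $2$. Apply the quoted result to the points $(n/k,-\om(n/k))$, with $X=(kx,k^{\al+1}t)$. If $\theta=0$, this gives
\[
\|U(t)f\|_{L^6(J\times\T)}\les k^\eta|J|^{1/6}\|f\|_{L^2}\qquad\text{for intervals } J\text{ of length } k^{-\be}.
\]
The general case follows by translating $J$ to $[0,k^{-\be}]$ and expanding $e^{-it\theta_n}$ in a Taylor series. Together with Bernstein's inequality, we get
\[
\frac1\tau\int_0^\tau\|U(t)f\|_{L^6}^6dt\les k^{6\eta}\min\big(k^2,1+\tau^{-1}k^{-\be}\big)\|f\|_{L^2}^6\les k^{6\eta}\lambda^6\|f\|_{L^2}^6,
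\]
because $\tau^{-2/(2+\be)}=\lambda^6$. We take $\eta=\eps$ and sum over $k\le N$.

For a scalar function $h$ on $[0,1]$, the restriction norms satisfy
\begin{equation}\label{prim}
\|h\|_{\F L^1}\les\|h\|_{H^{2/3}}\les|h(0)|+\|h'\|_{H^{-1/3}}\les|h(0)|+\|h'\|_{\F L^3};
\end{equation}
see \cite[Section 2.6]{Tao2} for the middle inequality. Apply this to the Fourier coefficients of $U(-t)z$ in the rescaled time. We obtain an extension of $P_Nz$ for which $\|\langle\nu+\tau(\om(n)+\theta_n)\rangle^{2/3}\wt z\,\|_{\ell^2L^2}$ is bounded by the right-hand side of the lemma. This weighted norm controls $\F^1$ and is the same for $z$ and $z^*$. The $L^6$ bound for $z^*$ now follows from the transference principle \cite[Lemma 2.9]{Tao2} on unit time intervals, whose contributions are square summable.
\end{proof}

\section{Normal form reductions}\label{SEC:3}

\subsection{High-high interactions}
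Fix an integer $J\ge3/\be$ and put $\kappa=1/(100J)$. Let
\[
p_k(x)=x\varphi\Big(\frac k{\kappa x}\Big),\qquad
\rho(n_1,n_2)=1-\varphi\Big(\frac{n_1}{\kappa n}\Big)-\varphi\Big(\frac{n_2}{\kappa n}\Big).
\]
The function $p_k$ is odd and Lipschitz, uniformly in $k$. The function $\rho$ is smooth away from the origin, is supported in $|n_1|\sim|n_2|$, and equals $1$ near the line $n=0$. Let $T(a,f)$ have symbol $p_k(n)$, where $k$ is the frequency of $a$. With $r=|(n_1,n_2)|$, let $Q_N$ have symbol
\[
q_M=\tfrac n2\rho\,\varphi(r/M),\qquad q_N=\tfrac n2\rho\,\big(\varphi(r/N)-\varphi(2r/N)\big)\quad(N>M).
\]
Then
\begin{equation}\label{split}
Q(u,u)=T(u,u)+\sum_{N\ge M}Q_N(u,u).
\end{equation}

For $N>M$, let $B_N$ have symbol $b_N=-q_N/\Om$. Near the line $n=0$ and away from the origin, $\Om=n(|n|^\al+h)$ with $h$ smooth and non-zero. Since $\al>1$, this and Lemma \ref{LEM:res} show that
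\begin{equation}\label{breg}
b_N=N^{-\al}b_*(\cdot/N),\quad\text{where } b_*\in C^1_c,\quad nb_*\in C^2,\quad b_*\text{ is smooth off }\{n=0\}.
\end{equation}

Next, let $D_N(f,g,a)=B_N(f,T(a,g))+B_N(g,T(a,f))$. Its symbol is
\[
d_N(n_1,n_2,k)=b_N(n_1,n_2+k)\,p_k(n_2+k)+b_N(n_1+k,n_2)\,p_k(n_1+k),
\]
supported in $|n_1|\sim|n_2|\sim N\ges|k|$. The two values of $b_N$ differ by $O(N^{-\al-1}|k|)$. Since $p_k$ is odd and Lipschitz, the two values of $p_k$ add up to $O(|n+k|)$. Therefore
\begin{equation}\label{dbd}
|d_N|\les N^{-\al}(|k|+|n|).
\end{equation}
Split $D_N=D_N^{\rm lo}+D_N^{\rm hi}$, where the second part corresponds to $|k|\ge2[n]$. By \eqref{dbd}, $D_N^{\rm lo}$ is admissible. On the support of $d_N^{\rm hi}$ we have
\begin{equation}\label{hisupp}
|n_1+n_2|\sim|k|\ges M,\qquad |n_1+k|\sim|n_2+k|\sim N,
\end{equation}
so that $|\Om|\ges N^\al|k|$. Hence the operator $C_N$ with symbol $d_N^{\rm hi}/\Om$ has a symbol of size $O(N^{-2\al})$.

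Put $B=\sum_{N>M}B_N$, with symbol $b$. The first new unknown $v$ is defined implicitly by
\begin{equation}\label{defv}
u=v+y,\qquad y=y(v)=\sum_{N>M}Y_N,\qquad Y_N=B_N(v,v)+C_N(v,v,v).
\end{equation}

\begin{lemma}\label{LEM:y}
\textup{(i)} If $\|v\|_{S^\s}\le1$, then
\[
\|P_Ky\|_S\les K^{\g-\frac12},\qquad \|P_Ky\|_{(2)}\les K^{\g-1},\qquad \|P_K(y-B(v,v))\|_{(3)}\les K^{3\s-2\al}.
\]
The same holds if the sums over $N$ are restricted to any subset.

\textup{(ii)} If $\|u\|_{B^\s}\le\frac12$, then \eqref{defv} has a unique solution with $\|v\|_{B^\s}\le1$. If $u$ is smooth in $(t,x)$, then so is $v$, and $v$ depends continuously on $u$ in $C^\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{LEM:prod}\,(i)--(iii),
\begin{equation}\label{YN}
\|P_KY_N\|_S\les K^{\frac12}N^{\g-1},\qquad\|Y_N\|_{(2)}\les N^{\g-1},\qquad\|C_N(v,v,v)\|_{(3)}\les N^{3\s-2\al}.
\end{equation}
In the first two bounds we placed one factor of $C_N$ in $W$ and used $N^{1/2+\s-\al}\le1$. Since $P_KY_N=0$ unless $N\ges K$, part (i) follows.

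The same proof applies to functions of $x$ alone, with $L^2$ in place of $S$. Thus $y$ is a continuous polynomial map on $B^\s$, whose size and Lipschitz constant on the unit ball are $O(M^{\g-1/2})$. By the contraction principle and the inverse function theorem, $u\mapsto v$ is well defined and $C^\infty$ in $B^\s$. It commutes with translations, which gives the statements about smoothness.
\end{proof}

In the rest of this section, $u$ is a smooth solution of \eqref{BO} on $I$ such that
\begin{equation}\label{hyp}
\sup_{t\in I}\|u(t)\|_{B^\s}\le\tfrac12,\qquad\|v\|_{S^\s}\le1 .
\end{equation}
Then $\|u\|_{S^\s}\les1$, and all series below converge in $C^\infty$. Define
\[
E_N=Q_N(u,u)-\LL Y_N,\qquad E=\sum_{N>M}E_N .
\]
By \eqref{split},
\begin{equation}\label{eqv}
F:=\LL v=T(u,u)+Q_M(u,u)+E .
\end{equation}

\begin{proposition}\label{PROP:E}
We have $E_N=\CC_N+R_N$, where
\[
\CC_N=2Q_N(B(v,v),v)-D_N^{\rm lo}(v,v,u)-2B_N(v,Q_M(v,v)),\qquad\|R_N\|_{(4)}\les N^{2\g-1}.
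\]
The three operators in $\CC_N$ are admissible, uniformly after summation over any set of $N$. For any such sum,
\begin{equation}\label{Ebd}
\Big\|P_K\sum_N\CC_N\Big\|_{(3)}\les K^{\s+\g},\qquad\Big\|P_K\sum_NR_N\Big\|_{(4)}\les K^{2\g-1}.
\end{equation}
\end{proposition}

\begin{proof}
In $Q_N(B(v,v),v)$ the inputs of $B$ are comparable to $[\nm]$, so the symbol is $O(|n|[\nm]^{-\al})$. In $B_N(v,Q_M(v,v))$ all frequencies are $O(M)$ and the symbol is $O(M^{-\be})$. Each frequency triple occurs for $O(1)$ values of $N$. This proves admissibility, and Lemma \ref{LEM:cub} gives the first bound in \eqref{Ebd}.

By \eqref{Leib},
\[
\LL Y_N=Q_N(v,v)+2B_N(v,F)-D_N^{\rm hi}(v,v,v)+\dot C_N,
\]
where $\dot C_N=C_N(F,v,v)+C_N(v,F,v)+C_N(v,v,F)$. Insert \eqref{eqv} and use $2B_N(v,T(u,v))=D_N(v,v,u)$. We find
\begin{align*}
R_N={}&2Q_N(y-B(v,v),v)+Q_N(y,y)-D_N^{\rm hi}(v,v,y)\\
&-2B_N\big(v,T(u,y)+Q_M(y,u+v)\big)-2B_N(v,E)-\dot C_N .
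\end{align*}
By Lemma \ref{LEM:y}, \eqref{dbd}, and Lemma \ref{LEM:prod}\,(i), the $(4)$-norms of the first four terms are bounded by constants times
\[
N\cdot N^{3\s-2\al}N^\s,\qquad N\cdot N^{2\g-2},\qquad N^{2\s-\al}\sum_{K\les N}K\cdot K^{\g-1},\qquad N^{1-\al}N^{2\s}N^{\g-1}.
\]
Each of these is $O(N^{2\g-1})$.

Let $\varrho=\sup_NN^{1-2\g}\|R_N\|_{(4)}$, which is finite by smoothness. Since $R_N$ has frequencies $\les N$, we have $\|P_K\sum_NR_N\|_{(4)}\les\varrho K^{2\g-1}$. Placing surplus factors of $v$ in $W$, we obtain
\begin{align*}
\|B_N(v,E)\|_{(4)}&\les N^{\s-\al}\big(N^{\s+\g}+N^{\frac12}\varrho N^{2\g-1}\big),\\
\|\dot C_N\|_{(4)}&\les N^{2\s-2\al}\big(N^{1+2\s}+N^{\frac12}N^{\s+\g}+N\varrho M^{2\g-1}\big).
\end{align*}
The three terms in the last line come from the quadratic part of $F$, from $\sum\CC_{N'}$, and from $\sum R_{N'}$. Both lines are $\les N^{2\g-1}(1+M^{-1/3}\varrho)$. Thus $\varrho\les1+M^{-1/3}\varrho$, and so $\varrho\les1$.
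\end{proof}

\subsection{Low-high interactions}
We say that $G$ is \emph{acceptable} if for all $N$
\begin{equation}\label{acc}
\|P_NG\|_{\F^3}\les\Gamma_N:=M^{\frac43+2\s}(N/M)^\g .
\end{equation}
By Lemma \ref{LEM:prod}\,(iv), each of the following conditions is sufficient:
\begin{equation}\label{acc2}
\|P_NG\|_{(3)}\les M^\s N^\g\qquad\text{or}\qquad\|P_NG\|_{(4)}\les N^{2\g-1}.
\end{equation}

The gauge at frequency $N\ge16M$ is built from the function
\[
a=a^N=u-\sum_{N'\ge N}Y_{N'} .
\]
By Lemma \ref{LEM:y}, $\|a-u\|_S\les1$. The point of this choice is that the quadratic terms in
\begin{equation}\label{eqa}
\LL a=T(u,u)+\sum_{N'<N}Q_{N'}(u,u)+\sum_{N'\ge N}E_{N'}
\end{equation}
have inputs of frequency $\les N$ whenever the output frequency is $\les N$. Let
\[
m(n,k)=\frac{p_k(n)}{\Om(n-k,k)},\qquad\text{so that}\quad|m(n,k)|\les\frac{N^{-\be}}{|k|}\mathbf 1_{|k|\le2\kappa|n|}\quad\text{for }|n|\sim N .
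\]
Let $W_j(a_1,\dots,a_j,f)$ have symbol $\prod_im(n,k_i)$, where $k_i$ is the frequency of $a_i$, and let $W_0f=f$. Define $w$ by $P_{\le8M}w=P_{\le8M}v$ and
\[
P_Nw=P_N\sum_{j=0}^J\frac1{j!}W_j(a^N,\dots,a^N,v),\qquad N\ge16M .
\]
By the choice of $\kappa$, the frequency of $v$ in these terms lies within $|n|/50$ of $n$.

\begin{proposition}\label{PROP:w}
We have $\|w-v\|_S\les M^\g$ and
\[
\LL w=\CC(w,w,w)+G_1,
\]
where $G_1$ is acceptable and $\CC$ is admissible. The operator $\CC$ does not depend on $u$, and its symbol is supported in $|n|>8M$.
\end{proposition}

\begin{proof}
By the Cauchy-Schwarz inequality and $\s-\frac12\le\frac\s4<\frac\be6$,
\begin{equation}\label{Phi}
N^{-\be}\|D^{-1}P_{\le N}a\|_W\les N^{-\be}\Big(M^\s+\sum_{M<K\le N}K^{\s-\frac12}\Big)\les\Phi_N:=M^{\s-\be}(M/N)^{\frac56\be}.
\end{equation}
By Lemma \ref{LEM:prod}\,(ii), each factor $m(n,k_i)\ft a(k_i)$ therefore contributes $\Phi_N$ to any of our estimates. Note that $\Phi_N\le1$ and $\sum_N\Phi_NN^\s\les M^\g$. This proves the bound on $w-v$.

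At frequencies $|n|\le8M$ we have $\LL w=F$. The quadratic terms in \eqref{eqv} have $\F^3$-norm $\les M\cdot M^{1/3}M^{2\s}$ there, and $E$ is covered by \eqref{Ebd} and \eqref{acc2}. Thus $P_{\le8M}\LL w$ is acceptable.

Now let $N\ge16M$. At the relevant frequencies of $v$ the term $Q_M(u,u)$ vanishes, so
\[
\LL v=T(a,v)+H,\qquad H=T(u-a,v)+T(u,y)+E .
\]
In the first two terms of $H$, only those $Y_{N'}$ with $N'\ges N$ occur. Their quadratic parts give admissible cubic terms. By \eqref{YN}, their cubic parts give terms with $(4)$-norm $\les N^{1+\s}N^{3\s-2\al}=N^{2\g-1}$. Hence $H$ is a sum of admissible cubic terms and a remainder satisfying the second condition in \eqref{acc2}.

Applying \eqref{Leib} to $P_Nw$ produces four kinds of terms.

\smallskip\noindent
\textbf{Case 1:} $W_j(a,\dots,a,H)$. For $j=0$ we have just described this term. For $j\ge1$, its cubic part has $(3)$-norm $\les\Phi_NN^{\s+\g}\les M^\g N^\g$, so the whole term is acceptable.

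\smallskip\noindent
\textbf{Case 2:} $W_j(\LL a,a,\dots,a,v)$. The quadratic terms in \eqref{eqa} have symbols $O(|k_1|)$, which cancel the singularity of $m(n,k_1)$. They give an admissible cubic term for $j=1$. For $j\ge2$ they give acceptable terms, as in Case 1.

Let $E'$ be the last sum in \eqref{eqa}. By \eqref{Ebd} and Lemma \ref{LEM:prod}\,(iv), $\|P_KE'\|_{\F^3}\les MK^{\s+\g}$. So the transform of $D^{-1}P_{\le N}E'$ has $\ell^1_nL^3_\nu$-norm at most a constant times
\[
M\Big(M^{\s+\g}+\sum_{M<K\le N}K^{\s+\g-\frac12}\Big)\les M^{1+\g}N^\s .
\]
By Young's inequality, its contribution to the $\F^3$-norm is $\les N^{-\be}M^{1+\g}N^{2\s}\les\Gamma_N$.

\smallskip\noindent
\textbf{Case 3:} $W_J(a,\dots,a,T(a,v))$. Its $\F^3$-norm is $\les\Phi_N^JM^{1/3}N^{1+2\s}\les\Gamma_N$, because $\frac56\be J>1+2\s$.

\smallskip\noindent
\textbf{Case 4:} For $1\le j\le J$, we combine the term containing $\Om$ in $\frac1{j!}\LL W_j$ with the term $\frac1{(j-1)!}W_{j-1}(a,\dots,a,T(a,v))$. Write $m_i=m(n,k_i)$ and $n'=n-\sum_ik_i$. After symmetrization in the $k_i$, the combined symbol is $1/j!$ times
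\begin{align*}
&-\Om(k_1,\dots,k_j,n')\prod_im_i+\sum_ip_{k_i}(n'+k_i)\prod_{l\ne i}m_l\\
&\quad=-\Big[\om(n)-\om(n')-\sum_i\big(\om(n)-\om(n-k_i)\big)\Big]\prod_im_i
+\sum_i\big[p_{k_i}(n'+k_i)-p_{k_i}(n)\big]\prod_{l\ne i}m_l .
\end{align*}
This vanishes for $j=1$. The first bracket is $O(N^\be\sum_{i\ne l}|k_ik_l|)$, since $|\om''|\les N^\be$. The second bracket is $O(\sum_{l\ne i}|k_l|)$. Hence the symbol is bounded by a constant times
\[
N^{-\be}\sum_{i\ne l}\ \prod_{h\ne i,l}\frac{N^{-\be}}{|k_h|},
\]
and all frequencies in its support are $\les N$. For $j=2$ this is an admissible cubic term. For $j\ge3$ it is acceptable, as in Case 1.

\smallskip
We are left with admissible cubic terms whose arguments are $u$, $v$, or $a^N$. Each of these functions differs from $w$ by $O(M^\g)$ in $S$. By Lemma \ref{LEM:cub} and \eqref{acc2}, replacing them by $w$ causes an acceptable error.
\end{proof}

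\subsection{Non-resonant and resonant cubic terms}
Let $c$ be the symbol of $\CC$. Call a frequency triple resonant if $n_i+n_j=0$ for some $i\ne j$. Such a triple is a permutation of $(k,-k,n)$. Hence, for real-valued $f$, the resonant part of $\CC(f,f,f)$ has Fourier coefficients $\theta_n(f)\ft f(n)$, where
\begin{equation}\label{theta}
\theta_n(f)=\sum_kc_{n,k}|\ft f(k)|^2,\qquad c_{n,k}\in\R,\qquad|c_{n,k}|\les\mathbf 1_{|n|>8M}\,|n|\max(|n|,|k|)^{-\al}.
\end{equation}
If $f$ and $f'$ are bounded in $B^\s$, it follows that
\begin{equation}\label{thetabd}
|\theta_n(f)|\les|n|^\g,\qquad|\theta_n(f)-\theta_n(f')|\les|n|^\g\|f-f'\|_{B^\s}.
\end{equation}
Let $\mathcal B$ have symbol $c/\Om$ on non-resonant triples and $0$ on resonant ones. Put
\[
z=w+\mathcal B(w,w,w).
\]

\begin{proposition}\label{PROP:z}
We have
\begin{equation}\label{close}
\|u-v\|_S+\|z-v\|_S\les M^\g,
\end{equation}
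and $z$ satisfies \eqref{model} with an acceptable $G$.
\end{proposition}

\begin{proof}
The largest of the numbers $|n_i+n_j|$ is comparable to $\nm$. By Lemma \ref{LEM:res}, on non-resonant triples
\[
|c/\Om|\les|n|\,\nm^{-1-2\be}\sum_{i<j}|n_i+n_j|^{-1}.
\]
Lemma \ref{LEM:prod}\,(v) gives
\[
\|P_K(z-w)\|_S\les\sum_{N\ges K}KN^{-1-2\be+3\s}\log N\les K^{-\dl}\log K .
\]
Together with Lemma \ref{LEM:y} and Proposition \ref{PROP:w}, this proves \eqref{close}.

By \eqref{Leib}, $\LL z$ is the sum of $G_1$, the resonant part of $\CC(w,w,w)$, and three terms in which one argument of $\mathcal B$ is $\LL w$. In the resonant part we may replace $w$ by $z$, by Lemma \ref{LEM:cub}. Proposition \ref{PROP:w} gives $\|P_{\le N}\LL w\|_{\F^3}\les M^{2/3}N^{\s+\g}+\Gamma_N$. By Lemma \ref{LEM:prod}\,(v), the last three terms at frequency $K$ therefore have $\F^3$-norm at most a constant times
\[
\sum_{N\ges K}KN^{-1-2\be+2\s}(\log N)\big(M^{\frac23}N^{\s+\g}+\Gamma_N\big)\les(\log K)\big(M^{\frac23}K^{\g-\dl}+K^{2\s-2\be}\Gamma_K\big)\les\Gamma_K .\qedhere
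\]
\end{proof}

\begin{remark}\label{RMK:diff}
Every bound in this section was obtained from multilinear inequalities and, in Proposition \ref{PROP:E}, by absorbing a term linear in the $R_N$. So if $u$ and $u'$ both satisfy \eqref{hyp}, the differences of the corresponding quantities obey the same bounds multiplied by $\|v-v'\|_{S^\s}$. This applies in particular to $u-v$, $z-v$, and $G$.

The proof of \eqref{close} uses neither the equation nor the time variable. Hence \eqref{close} and its difference version also hold at each fixed time, with $L^2$ and $B^\s$ in place of $S$ and $S^\s$.
\end{remark}

\section{Well-posedness on the circle}\label{SEC:4}

\subsection{Local well-posedness}
\begin{proposition}\label{PROP:loc}
Let $u$ and $u'$ be smooth solutions whose $B^{\s_0}$-norms at time $t_0$ are at most $1$. Then the following hold on $I=[t_0,t_0+\tau]$.
\begin{enumerate}
\item[(i)] The bounds \eqref{hyp} are satisfied.
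\item[(ii)] With $\vartheta=\eps/(\g+2\eps)$, we have $\sup_I\|u-u'\|_{B^\s}\les\|u(t_0)-u'(t_0)\|_{B^\s}^\vartheta$.
\item[(iii)] If $u'$ is a spatial translate of $u$, then $\sup_I\|u-u'\|_{B^{\s_0}}\les\|u(t_0)-u'(t_0)\|_{B^{\s_0}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Assume \eqref{hyp} for the moment. As in \cite{TT,BLLZ}, we move the initial frequency shift $\theta_n^0=\theta_n(z(t_0))$ into the linear part:
\[
i\dt\ft z(n)=(\om(n)+\theta_n^0)\ft z(n)+\ft g(n),\qquad\ft g(n)=\big(\theta_n(z)-\theta_n^0\big)\ft z(n)+\ft G(n).
\]
Since $\theta_k$ is real,
\begin{equation}\label{action}
|\ft z(t,k)|^2-|\ft z(t_0,k)|^2=2\operatorname{Im}\int_{t_0}^t\overline{\ft z(t',k)}\,\ft G(t',k)\,dt' .
\end{equation}
Use \eqref{prim}, Young's inequality in $\nu$, and the Cauchy-Schwarz inequality in $k$. The $\F L^1$-norms in time of \eqref{action}, summed over the frequencies of $P_K$, are then $\les\tau K^\s\Gamma_K$. By \eqref{theta} and $\s+\g<\al$, for $[n]\sim N$ we get
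\[
\|\theta_n(z)-\theta_n^0\|_{\F L^1}\les\sum_KN\max(N,K)^{-\al}\tau K^\s\Gamma_K\les\tau N^{\s-\be}\Gamma_N .
\]
Now $\tau\Gamma_N=M^{\s-\dl/3}(N/M)^\g$, $\tau M^\g\le1$, and $2\g=\s-\dl$. Therefore
\begin{equation}\label{gbd}
\tau\|P_Ng\|_{\F^3}\les(1+\tau N^\g)\,\tau\Gamma_N\les M^{\s-\frac\dl3}(N/M)^{\s-\dl}\le N^{\s-8\eps}.
\end{equation}
By Remark \ref{RMK:diff}, $\|z(t_0)\|_{B^{\s_0}}\les1$. Lemma \ref{LEM:lin} applies by \eqref{thetabd} and gives
\begin{equation}\label{zbd}
\|P_Nz\|_S\les N^{\s-\eps}.
\end{equation}
With \eqref{close}, this shows that both quantities in \eqref{hyp} are in fact $O(M^{-\eps})$.

To remove the assumption, consider the solutions with data $ru(t_0)$, $0\le r\le1$. They depend continuously on $r$ in $C^\infty(I\times\T)$. By Lemma \ref{LEM:y}\,(ii), the set of $r$ for which \eqref{hyp} holds is closed. It contains $0$, and it is open by the improvement just proved. Hence it contains $1$.

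(ii) Put $\zeta=z-z'$, $d=\|u(t_0)-u'(t_0)\|_{B^\s}$, and $\Delta=\|v-v'\|_{S^\s}$. Remark \ref{RMK:diff} and $\g<\s$ give
\[
\|\zeta(t_0)\|_{B^\s}\les d,\qquad\|u-u'\|_{S^\s}\les\Delta\les\|\zeta\|_{S^\s}.
\]
By \eqref{action}, $g$ is a multilinear expression in $z$ and $G$. So the proof of \eqref{gbd} also gives $\tau\|P_N(g-g')\|_{\F^3}\les N^{\s-8\eps}\Delta$. The equation for $\zeta$ is
\[
i\dt\ft\zeta(n)=(\om(n)+\theta_n^0)\ft\zeta(n)+\ft g(n)-\ft{g'}(n)+\big(\theta_n(z(t_0))-\theta_n(z'(t_0))\big)\ft{z'}(n).
\]
By Lemma \ref{LEM:lin} and \eqref{thetabd}, $N^{-\s}\|P_N\zeta\|_S\les N^{-7\eps}\Delta+N^{\g+\eps}d$. By \eqref{zbd}, the same quantity is also $\les N^{-\eps}$. Thus
\[
\Delta\les M^{-7\eps}\Delta+\sup_N\min(N^{\g+\eps}d,N^{-\eps})\le M^{-7\eps}\Delta+d^\vartheta,
\]
and (ii) follows.

(iii) Now $z'$ is a translate of $z$, so the last term in the equation for $\zeta$ vanishes. Let $d_0=\|u(t_0)-u'(t_0)\|_{B^{\s_0}}$. Since $\g<\s_0$, Remark \ref{RMK:diff} gives $\|\zeta(t_0)\|_{B^{\s_0}}\les d_0$. By Lemma \ref{LEM:lin},
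\[
\|P_N\zeta\|_{\F^1}+N^{-\eps}\|P_N\zeta\|_S\les N^{\s_0}d_0+N^{\s-8\eps}\Delta .
\]
The $S$ bound yields $\Delta\les d_0$. The $\F^1$ bound then yields $\sup_I\|\zeta\|_{B^{\s_0}}\les d_0$. Finally, $\|u-u'-\zeta\|_S\les M^\g\Delta$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM:LWP}]
Choose $\s$ so that
\begin{equation}\label{choice}
0<s+\s_0<1 .
\end{equation}
For $s\le0$, take $\s$ close to $\frac23\be$. For $0<s\le\frac12$, take $\s$ close to $\frac12\be$. We have
\begin{equation}\label{small}
\|u_0\|_{B^{\s_0}_M}\les M^{-\s_0-\min(s,0)}\|u_0\|_{H^s}.
\end{equation}
Fix $M=M(r)$ so large that the left-hand side is at most $1$ on the given ball, and let $T=\tau$.

For a power of two $k\ge1$, let $\pi_k$ be the projection onto $k/2<|n|\le k$. Apply Proposition \ref{PROP:loc}\,(iii) to the translation by $1/k$. Since $|e^{in/k}-1|\sim1$ on the support of $\pi_k$,
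\[
k^{-\s_0}\|\pi_ku(t)\|_{L^2}\les_M\|u_0(\cdot+k^{-1})-u_0\|_{H^{-\s_0}} .
\]
By \eqref{choice}, there is $c>0$ such that
\begin{equation}\label{env}
\sup_{0\le t\le T}k^{2s}\|\pi_ku(t)\|_{L^2}^2\les_M\sum_{n\ne0}\min\Big(\frac k{|n|},\frac{|n|}k\Big)^c|n|^{2s}|\ft u_0(n)|^2 .
\end{equation}

Take a sequence of smooth data in the ball which is Cauchy in $H^s$. By Proposition \ref{PROP:loc}\,(ii), the solutions are Cauchy in $C([0,T];B^\s)$. By \eqref{env}, their high-frequency tails in $H^s$ tend to zero, uniformly in time and along the sequence. Hence they are Cauchy in $C([0,T];H^s)$. A map on a dense set which preserves Cauchy sequences has a unique continuous extension.
\end{proof}

\subsection{Global well-posedness}
We now estimate the transfer of $L^2$-mass into the frequencies $|n|\les M$. For a symmetric function $m$ on the hyperplane $n_1+\dots+n_j=0$, write
\[
\Ld_j(m;f_1,\dots,f_j)=\sum_{n_1+\dots+n_j=0}m\prod_i\ft f_i(n_i),\qquad\Ld_j(m)=\Ld_j(m;v,\dots,v).
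\]
With $\Sigma_j=\sum_i\om(n_i)$ and $F=\LL v$, we have
\begin{equation}\label{dLd}
i\dt\Ld_j(m)=\Ld_j(\Sigma_jm)+j\Ld_j(m;v,\dots,v,F).
\end{equation}

Let $Q^\flat=Q-\sum_{N>M}Q_N$, so that $F=Q^\flat(u,u)+E$. Its symbol $q^\flat$ is $n$ times a smooth function of $(n_1,n_2)/M$. At output frequencies $|n|\les M$, Proposition \ref{PROP:E} gives
\begin{equation}\label{flat}
F=Q^\flat(v,v)+\CC^\flat+R^\flat,
\end{equation}
where, with $D^{\rm lo}=\sum_ND_N^{\rm lo}$ and $D^{\rm hi}=\sum_ND_N^{\rm hi}$,
\begin{align}
\CC^\flat&=2Q(B(v,v),v)-D^{\rm lo}(v,v,v)-2B(v,Q_M(v,v))\notag\\
&=2Q(B(v,v),v)-2B(v,Q^\flat(v,v))+D^{\rm hi}(v,v,v),\label{Cflat}\\
R^\flat&=\sum_NR_N-D^{\rm lo}(v,v,y)+2Q^\flat(y-B(v,v),v)+Q^\flat(y,y).\notag
\end{align}
The first formula shows that the symbol $c^\flat$ of $\CC^\flat$ satisfies \eqref{adm} for $|n|\les M$. At such outputs, the inputs of $Q^\flat$ and the last input of $D^{\rm lo}$ have frequencies $\les M$. Lemmas \ref{LEM:cub} and \ref{LEM:y} thus give
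\begin{equation}\label{flatbd}
\|P_K\CC^\flat\|_{(3)}\les M^{\s+\g},\qquad\|P_KR^\flat\|_{(4)}\les M^{2\g-1}\qquad(K\les M).
\end{equation}

Let $A(n)=\varphi(n/M)^2$. With $[\,\cdot\,]_{\rm sym}$ denoting symmetrization, define
\begin{align*}
\mu_3&=\big[2A(n_3)q^\flat(n_1,n_2)\big]_{\rm sym},&e_3&=\mu_3/\Sigma_3,\\
\mu_4&=\big[2A(n_4)c^\flat(n_1,n_2,n_3)-3e_3(n_1,n_2,n_3+n_4)q^\flat(n_3,n_4)\big]_{\rm sym},&e_4&=\mu_4/\Sigma_4 .
\end{align*}
An odd symmetric function vanishes at the points $(n,-n,k,-k)$ and their permutations. By Lemma \ref{LEM:res}, $\mu_4$ therefore vanishes wherever $\Sigma_4$ does, and we set $e_4=0$ there. The modified mass is
\[
\mathcal E=\|\varphi(D/M)v\|_{L^2}^2-\Ld_3(e_3)-\Ld_4(e_4).
\]
By \eqref{dLd} and \eqref{flat}, the cubic and quartic terms cancel in its derivative:
\begin{equation}\label{dE}
i\dt\mathcal E=2\Ld_2(A;v,R^\flat)-3\Ld_3(e_3;v,v,\CC^\flat+R^\flat)-4\Ld_4(e_4;v,v,v,F).
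\end{equation}
The next lemma plays the role of the multiplier bounds for KdV in \cite{CKSTT}.

\begin{lemma}\label{LEM:symb}
The symbol $e_3$ is supported in $\nm\les M$, and $|e_3|\les M^{-\al}$. The symbol $e_4$ is supported where some $|n_i|\les M$, and $|e_4|\les[\nm]^{-2\al}$.
\end{lemma}

\begin{proof}
We regard the frequencies as real variables and put $\xi_i=n_i/M$. Then $M^{-1}\mu_3$ is a fixed smooth function of $\xi$. It has compact support, because $q^\flat=0$ when $|n_1+n_2|\les M\ll|n_1|$. Near the origin it is a multiple of $\xi_1+\xi_2+\xi_3=0$. Being odd and symmetric, it also vanishes on the lines $\xi_i=0$. Dividing by $\Sigma_3$ as in \eqref{breg}, we see that $M^\al e_3$ is a fixed $C^1_c$ function which vanishes near the origin. Moreover, $\xi_3M^\al e_3$ is $C^2$ where $\xi_1\xi_2\ne0$.

The support property of $e_4$ is now clear. Let $N\sim[\nm]$, and let $\ell_1\le\ell_2\le\ell_3$ be the numbers $|n_1+n_2|$, $|n_1+n_3|$, $|n_2+n_3|$. We may assume $\ell_1\neq0$, so that the omission of zero frequencies from our operators plays no role. By Lemma \ref{LEM:res}, it suffices to prove
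\begin{equation}\label{mu4}
|\mu_4|\les N^{-\al-2}\ell_1\ell_2\ell_3 .
\end{equation}
Let $\mu_4^0$ be the symbol obtained by dropping $D^{\rm hi}$ from \eqref{Cflat}. It is odd and symmetric, so it vanishes on the planes $n_i+n_j=0$. It is a linear combination of permutations of
\begin{equation}\label{three}
\begin{gathered}
b(n_1,n_2)\big(n_3A(n_3)+n_4A(n_4)\big),\qquad A(n_4)\,b(n_1,n_2+n_3)\,q^\flat(n_2,n_3),\\
e_3(n_1,n_2,n_3+n_4)\,q^\flat(n_3,n_4).
\end{gathered}
\end{equation}

\smallskip\noindent
\textbf{Case 1:} $N\les M$. The function $M^\be\mu_4^0$ is a fixed $C^1$ function of $\xi$ which vanishes near the origin. It is $C^2$ where all $\xi_i\ne0$. Indeed, the second expression in \eqref{three} is smooth there. In the other two, the last factor is $n_3+n_4$ times a smooth function, so we can use \eqref{breg} and the regularity of $e_3$.

Near a point lying on just one of the three planes, $C^1$ regularity gives $M^\be|\mu_4^0|\les M^{-3}\ell_1\ell_2\ell_3$. At a non-zero point lying on two planes, all $|\xi_i|$ are equal. There the function is $C^2$ and vanishes on both planes, so the same bound holds nearby. By compactness, $\mu_4^0$ satisfies \eqref{mu4}. The contribution of $D^{\rm hi}$ is $O(M^{-\be})$. By \eqref{hisupp} it is supported in $\ell_1\ges M$, so it satisfies \eqref{mu4} as well.

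\smallskip\noindent
\textbf{Case 2:} $N\gg M$. Since one frequency is $O(M)$, we have $\ell_2\sim\ell_3\sim N$. We must show $|\mu_4|\les N^{-\al}\ell_1$. If $\ell_1\ges M$, this follows from $|\mu_4|\les MN^{-\al}$, which is a consequence of \eqref{adm}.

Let $\ell_1\ll M$. Then $\mu_4=\mu_4^0$, and we may assume that $|n_3|,|n_4|\les M$ and $\ell_1=|n_3+n_4|$. In this region the non-zero terms from \eqref{three} combine into constant multiples of
\[
b(n_1,n_2)\big(n_3A(n_3)+n_4A(n_4)\big),\qquad\sum_{N'\sim N}\big(A(n_4)d_{N'}(n_1,n_2,n_3)+A(n_3)d_{N'}(n_1,n_2,n_4)\big).
\]
By \eqref{breg}, $|\nabla b|\les N^{-\al-1}$ and $|\nabla d_{N'}|\les N^{-\al}$. By \eqref{dbd}, $|d_{N'}|\les MN^{-\al}$. Hence $|\nabla\mu_4^0|\les N^{-\al}$. Since $\mu_4^0$ vanishes when $n_3+n_4=0$, the bound follows.
\end{proof}

\begin{proposition}[Almost conservation law]\label{PROP:ac}
Let $u$ be a smooth solution with $\|u(t)\|_{B^{\s_0}_M}\le1$ for $0\le t\le T$. Then for $0\le t\le T$,
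\[
\|\varphi(D/M)u(t)\|_{L^2}\le\|\varphi(D/M)u_0\|_{L^2}+C(1+T)^{\frac12}M^{\s_0-\eps}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{PROP:loc}\,(i), the bounds \eqref{hyp} hold on every interval $I=[t_0,t_0+\tau]$ with $0\le t_0\le T$. We integrate \eqref{dE} over a subinterval of $I$. We apply Lemma \ref{LEM:prod}\,(vi), placing surplus factors of $v$ in $W$, and we leave out the common factor $\tau M^{1+\eps}$ for now.

By \eqref{flatbd} and Lemma \ref{LEM:symb}, the first two terms of \eqref{dE} contribute
\[
M^\s M^{2\g-1}+M^{2\s-\al}\big(M^{\s+\g}+M^{\frac12}M^{2\g-1}\big)\les M^{\s+2\g-1}.
\]
For the third term, consider the region $[\nm]\sim N$ and write $F=Q^\flat(u,u)+E$. We have $\|P_{\le K}Q^\flat(u,u)\|_{(2)}\les K^{1+2\s}$. Since one of the four frequencies is $O(M)$, the quadratic part contributes
\[
N^{-2\al}\big(M^\s N^{2\s}N^{1+2\s}+N^{3\s}M^{1+2\s}\big)\les M^\s N^{2\g-1}.
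\]
By \eqref{Ebd}, the term $E$ contributes
\[
N^{3\s-2\al}\big(N^{\frac12}N^{\s+\g}+NM^{2\g-1}\big)\les N^{2\g-1}.
\]
Sum in $N$ and restore the common factor. The increment of $\mathcal E$ over any subinterval of $I$ is
\[
\les\tau M^{\s+2\g+\eps}=\tau M^{2\s-\dl+\eps}\le\tau M^{2\s_0-2\eps}.
\]
The functional $\mathcal E$ does not depend on $I$. Adding up the increments, we obtain
\[
|\mathcal E(t)-\mathcal E(0)|\les(1+T)M^{2\s_0-2\eps}.
\]
At a fixed time, Lemma \ref{LEM:symb} and Young's inequality give
\[
|\Ld_3(e_3)|+|\Ld_4(e_4)|\les M^{3\s-\al+\frac12}+\sum_NN^{4\s-2\al+1}\les M^{2\s_0-2\eps}.
\]
Finally, $\|u(t)-v(t)\|_{L^2}\les1$ by Lemma \ref{LEM:y}. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM:GWP}]
Choose $\s$ as in \eqref{choice}. Let $T,r>0$, and let $u$ be a smooth solution with $\|u_0\|_{H^s}\le r$. By \eqref{small}, we can choose $M=M(T,r)$ such that for all $N\ge M$
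\[
\|\varphi(D/N)u_0\|_{L^2}+C(1+T)^{\frac12}N^{\s_0-\eps}\le\tfrac12N^{\s_0}.
\]
Suppose that $\|u(t)\|_{B^{\s_0}_M}\le1$ on $[0,T']$ for some $T'\le T$. Then the same bound holds in $B^{\s_0}_N$ for every $N\ge M$. Proposition \ref{PROP:ac}, applied with $N$ in place of $M$, gives $\|P_{\le N}u(t)\|_{L^2}\le\frac12N^{\s_0}$ on $[0,T']$. Thus $\|u(t)\|_{B^{\s_0}_M}\le\frac12$ there. By continuity in time, this bound holds on all of $[0,T]$.

We may now apply Proposition \ref{PROP:loc} on each of the finitely many intervals $[j\tau,(j+1)\tau]$ with $0\le j\tau\le T$. Iterating part (iii) gives \eqref{env} on $[0,T]$, with a constant depending on $T$ and $r$. In particular,
\[
\sup_{0\le t\le T}\|u(t)\|_{H^s}\les_{T,r}\|u_0\|_{H^s}.
\]
Iterating part (ii) shows that $\Psi$ is uniformly continuous from the smooth data in the ball into $C([0,T];B^\s_M)$. The last paragraph of the proof of Theorem \ref{TM:LWP} then applies on $[0,T]$. Since $T$ and $r$ are arbitrary, the theorem is proved.
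\end{proof}

\end{document}
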